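\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hu}{\mathcal{H}}
\newcommand{\Fw}{\widehat{F}_{\omega}}
\newcommand{\Qc}{\Q^{\mathrm{cyc}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1.---} }
\newcommand{\pf}[1]{\par\medskip\noindent{\bf #1:} }
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1.} }
\newcommand{\fin}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
\LARGE Profinite inverse Galois theory over skew fields of twisted rational fractions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.---} Let $H$ be a skew field, $\sigma$ an automorphism of $H$ of finite inner order, and $k$ the field of central elements fixed by $\sigma$. If $k$ contains an ample field, every countably based profinite group with a dense locally finite subgroup is a Galois group over $H(t,\sigma)$. Suppose that $k$ contains a field of totally $S$-adic numbers, or a henselian field of any residue characteristic, or has positive characteristic. Then every countably based profinite group is a Galois group over $H(t,\sigma)$, provided that $k(\mu_{\ell^\infty})/k$ is finite for each prime $\ell$. For centrally finite $H$, and apart from constant extensions, this condition is necessary.
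\end{quote}

\section{Introduction}

The inverse Galois problem asks which groups are Galois groups over a given field. In this article all profinite groups are countably based. They are the quotients of the free profinite group $\Fw$ of countable rank, so realizing $\Fw$ realizes all of them. Following \cite{Beh}, call a profinite group {\it serial} over a commutative field $k$ if it is the group of a Galois extension of $k(z)$ contained in $k((z))$. This property passes to quotient groups and to larger fields. By a theorem of Pop \cite{Pop}, all finite groups are serial over an ample field.\footnote{A field is {\it ample} if every smooth curve over it with a rational point has infinitely many.}

Let $H$ be a skew field (possibly commutative) and $\sigma$ an automorphism of $H$. Let $H(t,\sigma)$ be the fraction field of the Ore ring $H[t,\sigma]$, in which $ta=\sigma(a)t$, and let $k$ be the field of central elements of $H$ fixed by $\sigma$. We say that a profinite group is a {\it Galois group over} $H(t,\sigma)$ if it is the group of an outer Galois extension which is a union of finite Galois extensions. Generalizing work of Deschamps and Legrand \cite{DL}, Behajaina \cite{Beh} proved two results for $\sigma$ of finite order:
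\begin{enumerate}
\item[(1)] if $k$ contains an ample field, every finite group is a Galois group over $H(t,\sigma)$;
\item[(2)] if $k$ contains a real closed field, or a henselian field of residue characteristic $0$ with all roots of unity, then $\Fw$ is a Galois group over $H(t,\sigma)$.
\end{enumerate}
The second rests on constructions of D\`ebes and Deschamps \cite{DD}. Later work treats derivations \cite{Des}, finite embedding problems \cite{BDL}, non-Galois extensions \cite{Leg} and a regular version of the problem \cite{Ass}. Here we strengthen (1) and (2). First, the hypothesis of (1) yields many infinite groups.

\head{Theorem A}{\it Suppose that some positive power of $\sigma$ is inner and that $k$ contains an ample field. Then every profinite group with a dense locally finite subgroup is a Galois group over $H(t,\sigma)$.}
\medskip

Our main result concerns all profinite groups. Consider the condition
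\begin{equation}\tag{C}
[k(\mu_{\ell^\infty}):k]<\infty\quad\text{for every prime }\ell\neq\operatorname{char}k .
\end{equation}
In characteristic $0$ it means that $k$ contains the cyclotomic $\widehat{\Z}$-extension $\Qc$ of $\Q$, which is totally real. For a finite set $S$ of places of $\Q$, let $\Q^S$ be the field of totally $S$-adic numbers, that is, the largest algebraic extension of $\Q$ in which all places of $S$ split completely. When $H(t,\sigma)$ is finite over its centre $Z$, call a Galois extension {\it constant} if its centre lies in $Z\overline{k}$.

\head{Theorem B}{\it Suppose that some positive power of $\sigma$ is inner and that one of the following holds:
\begin{enumerate}
\item[a)] $k$ contains $\Q^S$ for some finite set $S$ of places of $\Q$;
\item[b)] $k$ contains a field which is henselian for a nontrivial valuation;
\item[c)] $k$ has positive characteristic.
\end{enumerate}
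If $k$ satisfies {\rm (C)}, then every countably based profinite group is a Galois group over $H(t,\sigma)$. If $H$ is finite over its centre, then $\Fw$ is the group of a non-constant Galois extension of $H(t,\sigma)$ if and only if $k$ satisfies {\rm (C)}.}
\medskip

A real closed field contains $\Q^{\{\infty\}}\supset\Qc$, so Theorem B contains (2). It removes the restriction on the residue characteristic and replaces the hypothesis on roots of unity by the exact one. Case a) also replaces the local fields of (2) by much smaller fields of algebraic numbers.

There are two difficulties. In residue characteristic $\ell$, the $\ell^j$-th roots of a rational function converge on discs which shrink to a point, so the usual $\Z_\ell$-covers cannot be patched. We keep them split on a fixed disc by adding branch points at each stage (Proposition 2.2.4). Next, a local--global principle gives points on each level of a tower of Hurwitz spaces, but not compatible points. Compatibility comes from a connectedness statement for the fibres of the tower, which is governed by the third homology of its groups (Proposition 2.2.5).

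Towers of Hurwitz spaces with compatible local points were studied by D\`ebes and Emsalem \cite{DE}. Our topological argument uses the stabilization method of Conway and Parker \cite[Appendix]{FV}, and the idea of comparing Hurwitz spaces with maps to a classifying space with $2$-cells attached, which appears in \cite{EVW}. Our framings play the part of the Scholz condition in the realization of $\ell$-groups over $\Q$.

\head{Remark} Theorem B shows that ampleness alone does not give $\Fw$ (see the last example of \S 2.2). We do not know whether (C) suffices for every ample field of characteristic $0$. We prove that it suffices for fields satisfying a local--global principle (Theorem B$'$).

\section{Proofs of the theorems}

\subsection{Theorem A}

We pass to skew fields by the method of \cite[\S2.1]{Beh}, which extends directly to finite inner order.

\head{Lemma 2.1.1}{\it If a positive power of $\sigma$ is inner, every group which is serial over $k$ is a Galois group over $D=H(t,\sigma)$.}

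\pf{Proof} Let $\sigma^n$ be conjugation by $u$. The elements $\sigma^i(u)$ differ by central factors, and $\sigma^n(u)=u$. Replacing $u$ by $u\sigma(u)\cdots\sigma^{n-1}(u)$ and $n$ by $n^2$, we may assume $\sigma(u)=u$. Then $z=u^{-1}t^n$ is central in $H((t,\sigma))$.

Let $(e_j)$ be a $k$-basis of $H$. Since $e_jt^iz^l=e_ju^{-l}t^{i+nl}$, the elements $e_jt^i$ with $0\le i<n$ form a $k[z]$-basis of $H[t,\sigma]$, and they are linearly independent over $k((z))$. Clearing left denominators shows that $D\otimes_{k(z)}k((z))\to H((t,\sigma))$ is injective. So for each finite extension $L$ of $k(z)$ in $k((z))$, the ring $D\otimes_{k(z)}L$ is a domain of finite dimension over $D$, hence a skew field. By \cite[Lemme 2.1.1, Proposition 2.2.2]{Beh}, if $L$ is the union of a tower of such finite Galois extensions, then $D\otimes_{k(z)}L$ is an outer Galois extension of $D$ with group $\Gal(L/k(z))$.\fin

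For a field $F$, let $\Pi_F$ be the group of the largest Galois extension of $F(z)$ in $F((z))$. Its quotients are the serial groups. Over an ample field, every finite split embedding problem for $F(z)$ has a proper regular solution \cite{Pop}. The solution can be chosen totally split, over the given cover, at a prescribed finite set of closed points of that cover \cite[Theorem 4.3]{HS}. Taking the points above $z=0$ gives the following.

\head{Lemma 2.1.2}{\it Let $F$ be ample and $E\to A$ a split epimorphism of finite groups. Every epimorphism $\Pi_F\to A$ lifts to an epimorphism $\Pi_F\to E$.}

\pf{Proof of Theorem A} Let $F\subset k$ be ample and let $G$ be the given group. Choose open normal subgroups $G=U_0\supset U_1\supset\cdots$ with trivial intersection. By hypothesis there are finite subgroups $1=A_0\subset A_1\subset\cdots$ with $A_nU_n=G$.

Suppose given an epimorphism $\rho_n:\Pi_F\to A_n$. The fibre product $A_n\times_{G/U_n}A_{n+1}$ maps onto both factors, and the diagonal splits its projection to $A_n$. Lemma 2.1.2 therefore gives an epimorphism $\rho_{n+1}:\Pi_F\to A_{n+1}$ congruent to $\rho_n$ modulo $U_n$. The $\rho_n$ converge to an epimorphism $\Pi_F\to G$, and Lemma 2.1.1 concludes.\fin

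\head{Examples of application} Theorem A applies to all countable products of finite groups. It also applies to all infinite iterated wreath products of finite permutation groups, such as the automorphism group of a regular rooted tree of finite degree.

\subsection{Theorem B}

We begin with the necessity of (C) and with positive characteristic.

\head{Proposition 2.2.1}{\it Let $Z$ be a finite extension of $k(z)$. If there is a Galois extension $L/Z$ with group $\Fw$ and $L\not\subset Z\overline{k}$, then $k$ satisfies {\rm (C)}.}

\pf{Proof} Suppose that (C) fails at $\ell$. The group $N=\Gal(L/L\cap Z\overline{k})$ is nontrivial. Choose an open normal subgroup $U$ of $\Fw$ and $\nu\in N\setminus U$, and put $\Delta=\Fw/U$.

Let $(x_i)$ be a basis of $\Fw$ converging to $1$, and $I$ the infinite set of $i$ with $x_i\in U$. For $i\in I$, map $\Fw$ to $\Z_\ell[\Delta]\rtimes\Delta$ by $x_i\mapsto(1,1)$ and $x_j\mapsto(0,\overline{x}_j)$ for $j\ne i$. Taking the coefficient of $1\in\Delta$ gives a character $\chi_i:U\to\Z_\ell$. For $j\in I$, the commutator $x_j\nu x_j^{-1}\nu^{-1}$ lies in $U\cap N$, and $\chi_i$ takes the value $\delta_{ij}$ on it. So the $\chi_i$ remain linearly independent over the function field $L^U\overline{k}$.

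At each place of $L^U/k$, the largest pro-$\ell$ quotient of inertia is $\Z_\ell(1)$, on which the decomposition group acts by a nontrivial character. Hence every $\chi_i$ is unramified. But the unramified $\Z_\ell$-characters of a function field of genus $g$ over $\overline{k}$ form a module of rank $2g$, a contradiction.\fin

\head{Proposition 2.2.2}{\it Suppose that $k$ has characteristic $p>0$ and satisfies {\rm (C)}. Put $F=k\cap\overline{\mathbb{F}}_p$. Then $\Pi_F\simeq\Fw$.}

\pf{Proof} By (C), $F$ contains the $\Z_\ell$-extension of $\mathbb{F}_p$ for each $\ell\neq p$. So $F$ is infinite, hence pseudo algebraically closed and ample, and its absolute Galois group is pro-$p$. The absolute Galois group $G_K$ of $K=F(z)$ thus has cohomological dimension at most $1$ at every $\ell\ne p$. The same holds at $p$ for any field of characteristic $p$. Hence $G_K$ is projective.

Let $K_0=F((z))$, let $\ell$ be any prime, and let $A$ be a finite $\mathbb{F}_\ell[\Pi_F]$-module. We claim that $H^1(K,A)\to H^1(K_0,A)$ is onto. Take a finite Galois extension $L\subset K_0$ of $K$ over which the action on $A$ is trivial. The map $H^1(L,A)\to\bigoplus_{w\mid z=0}H^1(L_w,A)$ is onto, by weak approximation and Kummer or Artin--Schreier theory. (If necessary, adjoin $\mu_\ell$ and corestrict; the degree is prime to $\ell$.) Choose a class with the prescribed value at the place given by $L\subset K_0$, and zero at the other places over $z=0$. As $z=0$ splits completely in $L$, its corestriction to $K$ proves the claim.

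Now consider a finite embedding problem for $\Pi_F$ with kernel $A$. It has a weak solution on $G_K$, whose restriction to $G_{K_0}$ is a homomorphism to $A$. By the claim, twisting by a cocycle makes this restriction trivial, and the solution then factors through $\Pi_F$. So $\Pi_F$ is projective, by Gruenberg's criterion. With Lemma 2.1.2, it follows that all its finite embedding problems are properly solvable. Iwasawa's theorem gives $\Pi_F\simeq\Fw$ (see \cite[Chapters 22 and 24]{FJ} for these criteria).\fin

In characteristic $0$ we treat a) and b) together.

\head{Definition 2.2.3}{\it Let $k_0$ be a field of characteristic $0$. Let $S$ be a finite nonempty set of nontrivial absolute values of $k_0$, real or non-archimedean, with completions $k_{0,v}$. An algebraic extension $k_1/k_0$ is {\rm $S$-closed} if it has the following property. Given a smooth geometrically irreducible $k_0$-variety $V$ and nonempty open sets $\Omega_v\subset V(k_{0,v})$ for $v\in S$, there exist a finite extension $E\subset k_1$ of $k_0$, in which each $v\in S$ splits completely, and a point of $V(E)$ which every $k_0$-embedding $E\to k_{0,v}$ sends into $\Omega_v$.}
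\medskip

By Moret-Bailly's theorem \cite[Th\'eor\`eme 1.3]{MB}, $\Q^S/\Q$ is $S$-closed. A field $k_0$ of characteristic $0$, henselian for a rank one valuation $v$, is $\{v\}$-closed over itself. Indeed it is dense and algebraically closed in $k_{0,v}$, so \'etale coordinates show that $V(k_0)$ is dense in $V(k_{0,v})$.

Our aim is to show that $\Fw$ is serial over $k_1\Qc$ whenever $k_1/k_0$ is $S$-closed. We first set up the moduli spaces.

\step{Colours} Choose open normal subgroups $\Fw=U_0\supsetneq U_1\supsetneq\cdots$ with trivial intersection, and put $G_n=\Fw/U_n$. Choose finite sets $\mathcal{N}_n\subset U_n\setminus U_{n+1}$ generating $U_n/U_{n+1}$, such that each $\nu\in\mathcal{N}_n$ generates a pro-$\ell$ group for a prime $\ell=\ell(\nu)$. They are obtained from primary components of lifts of generators. As $\Fw$ is torsion free, $\nu$ generates a copy of $\Z_\ell$.

Fix $\overline{\Q}\subset\C$, and let $\zeta=(\exp(2\pi\sqrt{-1}/m))_m\in\widehat{\Z}(1)$. Let $\Theta_\ell\subset\Z_\ell(1)$ be the orbit of the $\ell$-component of $\zeta$ under the torsion subgroup of $\Z_\ell^\times$. Reduction $\theta\mapsto\overline\theta$ identifies $\Theta_\ell$ with the set of primitive $\ell$-th roots of unity (fourth roots if $\ell=2$). We let $\Gal(\overline\Q/\Q)$ act through this identification. Over $\Qc$ this is the action induced from $\Z_\ell(1)$.

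A {\it colour} is a triple $c=(\nu,e,\theta)$ with $\nu\in\bigcup\mathcal{N}_n$, $e\ge0$ and $\theta\in\Theta_{\ell(\nu)}$. It defines a homomorphism
\[
\iota_c:\widehat{\Z}(1)\to\Z_\ell(1)\to\Fw,\qquad\theta\mapsto\nu^{\ell^e}.
\]
Put $g_c=\iota_c(\zeta)$. The {\it level} of $c$ is the largest $n$ with $g_c\in U_n$, and the {\it opposite} colour is $c^{-1}=(\nu,e,\theta^{-1})\ne c$. There are finitely many colours of level $n$, and their $g_c$ generate $U_n/U_{n+1}$. To each pair $(\nu,e)$ we shall assign a positive integer $N_{\nu,e}$, called a {\it count}. Its level is that of the colours $(\nu,e,\theta)$.

\step{Framed covers} Let $x=1/z$. A {\it framed $G$-cover} over a field $F$ of characteristic $0$ is a geometrically connected $G$-Galois cover $X\to\PP^1_F$, unramified at $x=\infty$, with a marked $F$-point above $\infty$ and a Galois-equivariant choice of framings at its geometric branch points. A {\it framing} at $a$ is an element $\tau_a\in\overline{F}^\times$ together with a lift to $X$ of the point $x=a+\tau_as$, with values in the field of Puiseux series in $s$. Equivalently, it is a nonzero tangent vector at a point of $X$ above $a$. It determines an inertia homomorphism $\widehat{\Z}(1)\to G$.

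Given the counts of level $<n$, let $\Hu_n$ parametrize the framed $G_n$-covers whose branch points are equivariantly coloured by the colours of level $<n$, subject to two conditions:
\begin{itemize}
\item the colour $(\nu,e,\theta)$ is used $2N_{\nu,e}$ times;
\item the inertia homomorphism at a point of colour $c$ is $\iota_c$ modulo $U_n$.
\end{itemize}
Covers with a marked point have a fine moduli scheme over $\Q$, finite \'etale over the configuration space (\cite{RW}; see also \cite[\S1.2]{Deb}). Hence $\Hu_n$ is finite \'etale over the space of coloured configurations $(a,\tau_a)$. It is smooth and quasi-projective over a number field $Q_n\subset\Qc$. We take the $Q_n$ increasing, and so large that $\Theta_\ell\to\mu_{\ell^j}$ is Galois-equivariant over $Q_n$ whenever some $\nu$ has order $\ell^j$ in $G_n$.

The space $\Hu_0$ is a point. Passing to quotient covers gives morphisms $\Hu_m\to\Hu_n$ for $m\geq n$. Their fibres are smooth, being finite \'etale over the space of configurations of the additional points. A {\it tower} over $F\supset\Qc$ is a compatible sequence of points $y_n\in\Hu_n(F)$. Its existence implies that $\Fw$ is serial over $F$.

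\head{Proposition 2.2.4}{\it Fix $v\in S$. Let $F$ range over the finite extensions of $k_{0,v}$ containing $Q_n$, with $F=\R$ if $v$ is real. One can define {\rm good} points of $\Hu_n(F)$ with the following properties.
\begin{enumerate}
\item[1)] The point of $\Hu_0$ is good. Good points form an open set, and they stay good when $F$ is enlarged.
\item[2)] If $F\supset Q_{n+1}$, a good point of $\Hu_n(F)$ lifts to a good point of $\Hu_{n+1}(F)$ whenever the counts of level $n$, chosen one after another in order of increasing $e$, are large enough.
\end{enumerate}}

\pf{Proof} {\bf First case: $v$ is real.} Call a point good if no branch point is real. This is an open condition. Complex conjugation on a good cover fixes the marked point and commutes with the group, so it fixes the preimage of $\PP^1(\R)$ pointwise. The cover is therefore the double of its restriction to the closed upper hemisphere. Conversely, the double of any connected framed cover of this hemisphere, branched in the interior and marked above $\infty$, is defined over $\R$. Reflection exchanges opposite colours.

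On the hemisphere there is no relation between the local monodromies. So we may lift to $G_{n+1}$ the monodromies along a system of arcs from $\infty$ to the framed points, and lift inertia according to the colours. Then add $N_{\nu,e}$ points of each colour $(\nu,e,\theta)$ of level $n$, with trivial monodromy along their arcs. The resulting cover is connected, and its double is the required lift.

\medskip\noindent{\bf Second case: $v$ is non-archimedean.}

\step{Blocks} Let $F'/F$ be finite and $q=\ell^j$. A {\it block of depth $j$} over $F'$ is a cover $y^q=f(x)$, marked by $y(\infty)=1$ and equivariantly framed, where
\[
f=\prod_a(x-a)^{\pm\ell^{e(a)}}\in F'(x),\qquad 0\le e(a)<j,\qquad \deg f=0 .
\]
A framing at $a$ amounts to a pair $(\tau_a,\eta_a)$ such that $\eta_a^q$ is the leading coefficient of $f(a+\tau_as)$ at $s=0$. We call the block good if:
\begin{enumerate}
\item[(i)] for some $r<1$, all $a$ satisfy $|a|<r$, and $f=h^q$ for a series $h\in1+x^{-1}F'[[x^{-1}]]$ converging on $|x|\ge r$;
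\item[(ii)] there is $A\in F'[x]$, with $A-1$ of Gauss norm $<1$, such that $A(a)\eta_a=1$ for all $a$.
\end{enumerate}
The block $f=1$ of depth $0$ is good. We claim that, for every large $N$, a good block of depth $j$ lifts to a good block of depth $j+1$ with $N$ new zeros and $N$ new poles, all of order $\ell^j$.

Choose $r<\rho<r'<1$. Choose a polynomial $B$ in $1/x$, with $B(\infty)=1$, such that $hB$ is close enough to $1$ on $|x|\ge r'$ for the binomial series of its $\ell$-th root to converge. Take $\beta_N\in F'$ with $|\beta_N|^{1/N}\to\rho$, and put
\[
g=\frac{\beta_NA_N+x^NB}{\beta_N+x^N}.
\]
Here the $A_N\in F'[x]$ are polynomials of bounded degree tending to $A$, to be chosen. As $N\to\infty$, the function $g$ tends uniformly to $A$ on $|x|\le r$ and to $B$ on $|x|\ge r'$, and $g(\infty)=1$ for large $N$.

The equations $g(a)=A(a)$ prescribe values of $A_N-A$ which tend to $0$, so Lagrange interpolation solves them. Adding to $A_N$ a small general multiple of $\prod_a(x-a)$ then makes the numerator of $g$ squarefree and prime to the denominator. Indeed, this pencil of numerators has no base point in $\mathbb{A}^1$, and the characteristic is $0$. Thus $g$ has $N$ simple zeros and $N$ simple poles, all in $r<|x|<r'$.

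Put $f'=fg^q$. The cover $y'^{\,q\ell}=f'$ maps to the given one by $y=y'^{\,\ell}/g$. On $|x|\geq r'$ we have $f'=(hg)^q$, and $hg$ has an $\ell$-th root equal to $1$ at $\infty$. This gives (i), with radius $r'$. At an old point we have $g(a)\eta_a=1$, so $(\tau_a,1)$ is a framing above the given one. At a new point $b$ the series $h$ converges, so there is a unique $\tau_b\in F'(b)$ with $(hg)(b+\tau_bs)=s^{\pm1}+\cdots$. Then $(\tau_b,1)$ is a framing. Condition (ii) now holds with $A=1$, and the claim is proved.

\step{Patching} Fix pairwise disjoint closed discs $D_{\nu,\theta}$ given by
\[
|x_{\nu,\theta}|\le1,\qquad x_{\nu,\theta}=(x-a_\nu-b_\nu\overline\theta)/r_\nu,\qquad a_\nu,b_\nu,r_\nu\in k_0 .
\]
For the $i$-th element $\nu$ one may take $a_\nu=\pi^i$, $b_\nu=\pi^{i+1}$ and $r_\nu$ small, where $0<|\pi|<1$.

For each $\nu\notin U_n$, of order $\ell^j$ in $G_n$, and each $\theta\in\Theta_\ell$, take a good block of depth $j$ over $F(\overline\theta)$ in the coordinate $x_{\nu,\theta}$. We require that each $f$ have a simple zero and that the family be Galois-equivariant. Colour a zero of order $\ell^e$ by $(\nu,e,\theta)$ and a pole of order $\ell^e$ by $(\nu,e,\theta^{-1})$.

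Induce each block along $\mu_{\ell^j}\to G_n$, $\theta\mapsto\nu$. The series $h$ trivializes it on $|x_{\nu,\theta}|\ge1$. Use these trivializations to glue the restrictions to the $D_{\nu,\theta}$ to the trivial $G_n$-cover of the region where all the relevant $|x_{\nu,\theta}|$ are at least $1$. By rigid GAGA the result is algebraic, as in \cite[\S8.4]{Ser}. It is geometrically connected, since each block is totally ramified at a point of its disc and the $\nu$ generate $G_n$. It inherits a marked point, framings and colours, and it is defined over $F$ by equivariance. We call good the points of $\Hu_n(F)$ obtained in this way.

Patching commutes with passing to quotients. So 2) follows by applying the claim repeatedly to one block in each Galois orbit, with $N=N_{\nu,e}$ in the step from depth $e$ to depth $e+1$. For $\nu\in\mathcal{N}_n$ one starts from depth $0$.

It remains to prove openness. Over a finite Galois extension containing all the data, let the $(a,\tau_a)$ vary in a small polydisc. Each $f$ is multiplied by a function uniformly close to $1$ on $|x|\ge r$. So $h$ and the $\eta_a$ extend analytically over the polydisc, and interpolation preserves (ii). Patching over the polydisc and relative GAGA \cite[\S3.2]{Con} give a section, through the given point, of the \'etale map from $\Hu_n$ to the configuration space. Its image is a neighbourhood of that point. At a nearby $F$-point the blocks are equivariant, by uniqueness of the nearby roots $\eta_a$. So that point is good.\fin

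We turn to the fibres of $\Hu_m\to\Hu_n$. Homology has integer coefficients. For $i\ge2$, the group $\varprojlim H_i(G_n)$ is dual to $H^i(\Fw,\Q/\Z)=0$, so
\begin{equation}\label{vanish}
\varprojlim H_2(G_n)=\varprojlim H_3(G_n)=0 .
\end{equation}
The groups $H_3(G_n)$ are finite. We can therefore fix an increasing sequence $m(n)\ge n$, with $m(0)=0$, such that $H_3(G_{m(n)})\to H_3(G_n)$ is zero.

\head{Proposition 2.2.5}{\it There are integers $M_j$, each depending only on the counts of level $<j$, with the following property. Suppose that for every $j$ the counts of level $j$ are at least $M_j$. Let $y,y'$ be towers over $\C$ with $y_{m(n)}=y'_{m(n)}$. Then for every $m\ge n$, the points $y_m$ and $y'_m$ lie in the same connected component of a fibre of $\Hu_m(\C)\to\Hu_n(\C)$.}

\pf{Proof}
\step{Step 1: structures and cobordisms} A {\it holed disc} $\Sigma$ is a closed disc from which the interiors of finitely many disjoint, parametrized and coloured discs have been removed. Let $BG$ be the bar construction on $G=G_j$. In each pair of opposite colours, call one positive. If $c$ is positive, let $\lambda_c$ be the edge of $BG$ defined by $g_c$, and let $\lambda_{c^{-1}}$ be the reverse loop. These loops are constant if $g_c$ is trivial in $G$.

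A {\it $G$-structure} on $\Sigma$ is a homotopy class, relative to the boundary, of $\pi_1$-surjective maps $\Sigma\to BG$ which are constant on the outer circle and equal to $\lambda_c$ around each hole of colour $c$. Given a configuration, remove from $\PP^1(\C)$ a neighbourhood of $\infty$ and small discs around the points $a$, parametrized using the $\tau_a$. By Riemann's existence theorem, the points of $\Hu_j(\C)$ above the configuration are the $G_j$-structures. A motion of the configuration acts by the corresponding isotopy. The map $\Hu_{j+1}\to\Hu_j$ reduces a structure to $G_j$ and fills in the holes of level $j$.

Let $C(G)$ be the group of cellular $3$-chains of $BG$ modulo boundaries. By the relative Hurewicz theorem,
\[
C(G)=H_3(BG,BG^{(2)})=\pi_2(BG^{(2)})_G .
\]
A representative $f:\Sigma\to BG^{(2)}$ of a structure defines a cellular $2$-chain $[f]$. Two representatives are joined by a homotopy, which is unique up to homotopy because $BG$ is aspherical. This homotopy defines an element of $C(G)$ whose boundary is the difference of the two chains.

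Let $\varphi_0,\varphi_1$ be structures on holed discs with the same number of holes of each colour. A {\it cobordism} between them is a triple $(f_0,f_1,b)$, where $f_i$ represents $\varphi_i$ in the $2$-skeleton, $b\in C(G)$ and $\partial b=[f_1]-[f_0]$. We identify triples obtained by changing the representatives and correcting $b$ by the chains of the homotopies. Cobordisms exist if and only if $[f_1]-[f_0]$ vanishes in $H_2(G)$, and they then form a torsor under $H_3(G)$. They can be reduced from $G_{j+1}$ to $G_j$.

An {\it equivalence} is a homeomorphism $\alpha$ of the holed discs which preserves colours and boundary parametrizations and satisfies $\alpha^*\varphi_1=\varphi_0$. It defines the cobordism $[\alpha]=(f_1\alpha,f_1,0)$. In Steps 2 to 4 we find $M_j$ such that the following holds.
\begin{itemize}
\item[$(*)$] Suppose the counts of level $j$ are at least $M_j$. If a cobordism $b'$ of $G_{j+1}$-structures reduces to $[\alpha]$, then $b'=[\alpha']$ for an equivalence $\alpha'$ which is isotopic to $\alpha$ once the holes of level $j$ are filled in.
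\end{itemize}

\step{Step 2: grafting} Write $G=G_j$, $G'=G_{j+1}$ and $P'=BG'^{(2)}$. Fix the holed disc $\Sigma$ with its holes of level $<j$. Let $\bu=(u_c)$ be a family of nonnegative integers indexed by the positive colours of level $j$. Consider the pairs $(T,f)$, where $T$ is obtained from $\Sigma$ by making $u_c$ new holes of colour $c$ and $u_c$ of colour $c^{-1}$, and $f:T\to P'$ represents a $G'$-structure. Let $X(\bu)$ be the set of such pairs up to motion of the new holes and homotopy in $P'$ relative to the boundary. Allowing homotopies in $BG'$ gives a finite quotient $Y(\bu)$.

We have $H^2(T,\partial T;\pi_2P')=\pi_2(P')_{G'}=C(G')$. So, by obstruction theory, modifying $f$ on a small disc defines an action of $C(G')$ on $X(\bu)$ whose orbits are the fibres of $X(\bu)\to Y(\bu)$. An element $b$ changes $[f]$ by $\partial b$.

Define the {\it graft} $\gamma_c:X(\bu)\to X(\bu+1_c)$ as follows. Deform $f$ so that it sends a small disc to the vertex. Make two holes there, of colours $c$ and $c^{-1}$, and insert a fixed map from the two-holed disc to the circle $\lambda_c$. Two choices of the disc and the deformation differ by a motion of the disc and by an element of $\pi_1(P')=G'$, namely the path traced by the image of the disc. Every such element is obtained by pushing the disc around a loop, as $f$ is $\pi_1$-surjective. Hence $\gamma_c$ is well defined. The grafts commute with one another and with $C(G')$, and they preserve $[f]$.

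\step{Step 3: grafts can be cancelled} Put $d=|G'|$. We first show that $\gamma_c$ is onto when $u_c\ge d^2$. Take a structure with more than $d^2$ holes of each of the colours $c^{\pm1}$. Join the outer base point to the holes by disjoint arcs, the new holes coming first. The structure is given by the monodromies $w\in G'$ along these arcs.

Some $d+1$ holes of colour $c$ have the same $w$. Braid them to the front without changing their $w$. The first $d$ lie in a disc with trivial boundary monodromy, and the complement of this disc still has monodromy group $G'$. Pushing the disc around a suitable loop replaces their $w$ by $1$ and changes nothing else. Do the same with $c^{-1}$ in the complement. Now two adjacent holes have colours $c,c^{-1}$ and $w=1$, and the others still generate $G'$. So the structure comes from a graft. By $C(G')$-equivariance, $\gamma_c$ is onto.

All the chains $[f]$ have the same boundary, and $H_2(G')$ is finite. Choose a finite set $R$ representing them modulo boundaries, and let $X_R(\bu)\subset X(\bu)$ be defined by $[f]\in R$. This set is finite, since $Y(\bu)$ and $H_3(G')$ are. Among the $\bu$ with all entries at least $d^2$, choose $\bu^0$ minimizing $|X_R(\bu)|$. For $\bu\ge\bu^0$, the surjections $X_R(\bu)\to X_R(\bu+1_c)$ are then bijections. By equivariance, the $\gamma_c$ are injective on $X(\bu)$. We put $M_j=\max_cu^0_c$.

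\step{Step 4: proof of $(*)$} We may assume that $\alpha$ is the identity of $\Sigma$. Using the action of $C(G')$ on the second map, write $b'=(f_0,f_1,0)$. Let $\xi_0,\xi_1\in X(\bu)$ be the classes of $f_0,f_1$. It suffices to show that $\xi_0=\xi_1$, because a homotopy inside $P'$ has zero $3$-chain.

Form $P$ from $P'$ by attaching a $2$-cell $e_c$ along $\lambda_c$ for each positive colour $c$ of level $j$. Then $\pi_1(P)=G$. Reduction extends to a map $\kappa:P\to BG^{(2)}$ collapsing the $e_c$. Filling the new holes by the cells $e_c$ gives maps $\overline f_0,\overline f_1:\Sigma\to P$ inducing the same $G$-structure. The obstruction to a homotopy between them, relative to the boundary, is an element
\[
\delta\in H^2(\Sigma,\partial\Sigma;\pi_2P)=\pi_2(P)_G .
\]
For connected $2$-complexes with fundamental group $G$ there is a natural exact sequence
\[
0\to H_3(G)\to\pi_2(P)_G\to H_2(P).
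\]
Since $[f_0]=[f_1]$, the element $\delta$ lies in $H_3(G)$. Its image $\kappa_*\delta\in C(G)$ is the chain of the homotopy from $\kappa\overline f_0$ to $\kappa\overline f_1$. This chain is zero because $b'$ reduces to $[\mathrm{id}]$. By naturality $\delta=0$, so there is a homotopy $\Psi:\Sigma\times[0,1]\to P$ from $\overline f_0$ to $\overline f_1$.

Make $\Psi$ smooth near, and transverse to, the centres of the $e_c$. Their preimage is a compact $1$-manifold. We may assume that time is a Morse function on it, with distinct critical values. At a regular time, remove from $\Sigma$ the preimages of small discs around the centres, and retract the rest of $P$ onto $P'$. Parametrize the resulting holes by $\Psi$, and colour them $c$ or $c^{-1}$ according to the local degree. Finally add an outer collar containing one fixed graft for each $c$. The resulting map to $P'$ is $\pi_1$-surjective: its image maps onto $G$ and contains the $g_c$, which generate the kernel of $G'\to G$. We thus get an element of some $X(\bu')$. It equals $\gamma\xi_0$ at time $0$ and $\gamma\xi_1$ at time $1$, where $\gamma=\prod_c\gamma_c$.

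This element is constant between critical times. At a minimum, two holes of opposite colours appear inside a small disc which is mapped into one cell $e_c$. The resulting two-holed disc maps to the circle $\lambda_c$. Up to homotopy relative to the boundary, any two such maps differ by full rotations of the two holes. So passing a minimum applies $\gamma_c$, and passing a maximum does the same with time reversed. For each $c$ there are as many minima as maxima, since the numbers of holes agree at both ends. As the grafts commute, $\gamma^a\xi_0=\gamma^a\xi_1$ for large $a$. Step 3 gives $\xi_0=\xi_1$.

\step{Step 5: conclusion} The obstructions in $H_2(G_j)$ to a cobordism between $y_j$ and $y'_j$ are compatible, so they vanish by \eqref{vanish}. The sets of cobordisms are thus finite and nonempty, and we can choose a compatible sequence $(b_j)$. The cobordism $b_{m(n)}$ differs from $[\mathrm{id}]$ by an element of $H_3(G_{m(n)})$. Hence $b_n=[\mathrm{id}]$.

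Applying $(*)$ for $j=n,\dots,m-1$ gives an equivalence between $y_m$ and $y'_m$ which is isotopic to the identity once the holes of level $\ge n$ are filled in. This isotopy moves only the points of level $\geq n$. It defines a path from $y_m$ to $y'_m$ in the fibre.\fin

We can now combine the local and topological statements.

\head{Theorem B$'$}{\it If $k_1/k_0$ is $S$-closed, then $\Fw$ is serial over $k_1\Qc$.}

\pf{Proof} We construct finite extensions $E_0\subset E_1\subset\cdots$ of $k_0$ inside $k_1\Qc$, counts of level $<m(n)$ satisfying the bounds of Proposition 2.2.5, and points $p_n\in\Hu_{m(n)}(E_n)$ such that:
\begin{itemize}
\item $p_n$ is good at every place of $E_n$ above $S$;
\item $p_{n+1}$ and $p_n$ have the same image in $\Hu_n$.
\end{itemize}
The images of the $p_n$ in the $\Hu_n$ then form a tower, which proves the theorem. Real places stay real in all the fields used below.

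Start with $E_0=k_0$ and the point of $\Hu_0$. Suppose $p_n$ is constructed, and write $E=E_n$. Apply Proposition 2.2.4 for $j=m(n),m(n)+1,\dots$ in turn, at all places of $EQ_{j+1}$ above $S$. At each stage there are finitely many such places. We can therefore choose the counts of level $j$ to be the same at all of them, and at least $M_j$. For each place of $E\Qc$ above $S$ we obtain a local tower of good points passing through $p_n$.

Let $L$ be an algebraically closed extension of $\overline{E}$ into which all these local fields embed over $E\Qc$, and put $m=m(n+1)$. Consider all towers over $L$, with the chosen counts, which pass through $p_n$. Any two are defined over a countable field, which embeds in $\C$ over $\overline\Q$. So by Proposition 2.2.5 their terms of index $m$ all lie in one geometric component $W$ of the fibre of $\Hu_m\to\Hu_n$ above the image of $p_n$. The set of these towers is nonempty and stable under $\mathrm{Aut}(L/E\Qc)$. Hence $W$ is defined over $E\Qc$, and so over $E'=EQ_j$ for some $j\ge m$.

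The variety $W$ is smooth and geometrically irreducible. For each place $w$ of $E'$ above $S$, the good points of $W(E'_w)$ form a nonempty open set $\Omega_w$. Apply Definition 2.2.3 to the Weil restriction of $W$ from $E'$ to $k_0$, with $\Omega_v=\prod_{w\mid v}\Omega_w$. We obtain a finite extension $E''\subset k_1$ of $k_0$, totally split at $S$, and a point $p_{n+1}\in W(E'E'')$ which is good at every place above $S$. Put $E_{n+1}=E'E''$, and keep only the counts of level $<m$.\fin

\pf{Proof of Theorem B} Assume (C). We show that $\Fw$ is serial over $k$. In positive characteristic this follows from Proposition 2.2.2. In characteristic $0$ we have $\Qc\subset k$, so by Theorem B$'$ it suffices to find an $S$-closed subfield of $k$.

In case a) take $\Q^S$, enlarging $S$ if it is empty. In case b) let $(K,v)$ be the henselian subfield. If $v$ is nontrivial on $\Q$, take the algebraic closure of $\Q$ in $K$. Otherwise take the algebraic closure of $\Q(u)$ in $K$, where $u\ne0$ and $v(u)>0$. Either field is henselian of rank one, hence $\{v\}$-closed. Lemma 2.1.1 now gives the first assertion.

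Suppose $H$ is finite over its centre. Then $D=H(t,\sigma)$ and its centre $Z$ are finite over $k(z)$. The extension with group $\Fw$ just constructed has centre $Z\otimes_{k(z)}L$, with $L\subset k((z))$. It is non-constant, because $L\overline k/\overline k(z)$ is infinite. Conversely, by \cite[Th\'eor\`eme 7]{DL} (see also \cite[\S2.2]{BDL}), a Galois extension of $D$ with finite group is of the form $D\otimes_ZZ'$, where its centre $Z'$ is Galois over $Z$ with the same group. This passes to unions. So Proposition 2.2.1 shows that (C) is necessary.\fin

\head{Examples of application} a) Let $S$ consist of $\infty$ and any finite set of primes, and let $H$ be the skew field of Hamilton quaternions over the totally real field $\Q^S\Qc$. Every countably based profinite group is a Galois group over $H(t)$.

b) Let $\sigma$ be the automorphism of $H=\Q_p(\mu_\infty)$ which inverts the roots of unity of $p$-power order and fixes those of order prime to $p$. Its fixed field is henselian and satisfies (C). So the same conclusion holds over $H(t,\sigma)$.

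c) Let $H$ be a finite-dimensional division algebra over $\Q_p$. Theorem A applies to $H(t)$, but $\Fw$ is not a Galois group over $H(t)$. Indeed (C) fails, and constant extensions have finitely generated groups.

\end{document}
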